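\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathsf{M}}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\title{Modes of Gaussian mixtures with bounded means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every $a>0$, the largest number of modes of a mixture of
Gaussian densities with unit variance and means in $[-a,a]$. It is the largest
$m$ for which all zeros of the Hermite polynomial $\He_m$ lie in $(-a,a)$. In
particular it is asymptotic to $a^2/4$, where earlier work gave the order of
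growth. We also identify the unique mixture at each threshold, and give the
sharp distance from the $k$-th mode to the extreme mean. As a consequence we
find the exact worst-case number of atoms of the nonparametric maximum
likelihood estimator in terms of the range of the data. The proof reduces the
problem to mixtures with $m$ components, whose means satisfy Stieltjes'
equilibrium equations with equalities replaced by inequalities.
\end{abstract}

\section{Introduction}

Let $\varphi(x)=(2\pi)^{-1/2}e^{-x^2/2}$. A \emph{Gaussian mixture} with unit
variance is a density of the form
\begin{equation}\label{mixture}
  f_\nu(x)=\int\varphi(x-y)\,d\nu(y),
\end{equation}
where the \emph{mixing measure} $\nu$ is a probability measure on $\R$. Unless
stated otherwise, $\nu$ has compact support. The points of $\supp\nu$ are the
\emph{means}, and the local maxima of $f_\nu$ are the \emph{modes}. If there
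are exactly $m$ means, the mixture has $m$ \emph{components}. Our subject is
the quantity
\begin{equation}\label{defM}
  \M(a)=\sup\{\text{number of modes of }f_\nu:\ \supp\nu\subset[-a,a]\},
  \qquad a>0.
\end{equation}
The number of components is not restricted in \eqref{defM}, and $\nu$ need not
be discrete.

\medskip

Two facts about modes are classical. A mixture with two components is unimodal
if its means are at distance at most $2$, see e.g.\ \cite{Beh}, and a mixture
with $m$ components has at most $m$ modes \cite{Sil,CW}. The problem of finding
$\M(a)$ arose in the work of Dytso, Yagli, Poor and Shamai \cite{DYPS} on the
amplitude-constrained Gaussian channel. They proved that $\M(a)=O(a^2)$ by
counting zeros of an entire function in a disk, and they expected the true
growth to be linear. Kashyap and Krishnapur \cite{KK} disproved this by
constructing mixtures with at least $ca^2$ modes. Polyanskiy and Wu \cite{PW}
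also obtained upper and lower bounds of order $a^2$, and used the upper bound
to show that the nonparametric maximum likelihood estimator has few atoms.
These results determine $\M(a)$ up to a constant factor. To our knowledge, even
the existence of the limit of $\M(a)/a^2$ has been open.

\medskip

We will compute $\M(a)$ for every $a$. Let $\He_m$ be the monic orthogonal
polynomial of degree $m$ for the weight $\varphi$, and let $h_m$ be its largest
zero. The sequence $h_m$ increases strictly to infinity, and begins with
\[
  h_1=0,\quad h_2=1,\quad h_3=\sqrt3,\quad h_4=2.334\ldots,\quad
  h_5=2.856\ldots,\quad h_6=3.324\ldots.
\]

\begin{thm}\label{thm:main}
For every $a>0$,
\begin{equation}\label{exact}
  \M(a)=\max\{m\ge1:\ h_m<a\}.
\end{equation}
The value is attained by a mixture with $\M(a)$ components whose modes all have
the same height. As $a\to\infty$,
\begin{equation}\label{asymp}
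  \M(a)=\frac{a^2}{4}+(\kappa+o(1))\Big(\frac a2\Big)^{2/3},
\end{equation}
where $-\kappa=-2.338\ldots$ is the largest zero of the Airy function.
\end{thm}

The upper bound in \eqref{exact} comes from a statement about all critical
points, degenerate ones included. Zeros are always counted with multiplicity.
We write $N(\nu)$ for the number of real zeros of $f_\nu'$, so that a mixture
with $m$ modes has $N(\nu)\ge2m-1$. For fixed $m$, let $z_1<\dots<z_m$ be the
zeros of $\He_m$, so that $z_m=-z_1=h_m$. Let $\lambda_1,\dots,\lambda_m>0$ be
the weights of Gauss--Hermite quadrature:
\begin{equation}\label{gauss}
  \sum_{j=1}^m\lambda_jP(z_j)=\int P(y)\varphi(y)\,dy
  \qquad\text{for polynomials $P$ of degree at most $2m-1$.}
\end{equation}
We denote by $\nu_m$ the probability measure proportional to
$\sum_j\lambda_je^{z_j^2/2}\delta_{z_j}$.

\begin{thm}\label{thm:critical}
Let $m\ge2$. If $N(\nu)\ge2m-1$, then $\supp\nu$ has diameter at least $2h_m$,
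with equality only if $\nu$ is a translate of $\nu_m$. The only real zero of
$f_{\nu_m}'$ is the origin, and it has multiplicity $2m-1$.
\end{thm}

The same numbers govern how closely the modes can approach the extreme means.

\begin{thm}\label{thm:location}
Let $\nu$ be a probability measure on $(-\infty,b]$, not necessarily of compact
support. If $f_\nu$ has at least $m$ modes in $[x_0,\infty)$, then
\begin{equation}\label{location}
  b-x_0\ge h_m.
\end{equation}
The constant $h_m$ is best possible for every $m\ge1$.
\end{thm}

If the number of components is as small as possible, then the comparison with
the Hermite zeros holds for each gap separately. For $m=2$ this is the
classical condition recalled above.

\begin{thm}\label{thm:gaps}
Let $m\ge2$, let $\nu$ have exactly $m$ means $y_1<\dots<y_m$, and suppose that
$N(\nu)\ge2m-1$. Then
\begin{equation}\label{gaps}
  y_{j+1}-y_j\ge z_{j+1}-z_j,\qquad j=1,\dots,m-1.
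\end{equation}
If equality holds for some $j$, then $\nu$ is a translate of $\nu_m$.
\end{thm}

\begin{rmk}
By scaling, a Gaussian kernel density estimate with bandwidth $\sigma$, built
from a sample of range $R>0$, has at most $\M(R/(2\sigma))$ modes. Thus
Silverman's critical bandwidth for $k$ modes \cite{Sil} is at most
$R/(2h_{k+1})$, whatever the sample size.
\end{rmk}

\begin{rmk}
Theorem \ref{thm:main} is special to the line. In dimension two or more, the
number of modes is unbounded once the means may range over a ball of radius
greater than $\sqrt2$. See Appendix \ref{app:examples}.
\end{rmk}

Given real data $X_1,\dots,X_n$, a \emph{nonparametric maximum likelihood
estimator} (NPMLE) is a probability measure $\pi$ on $\R$ that maximizes
$\sum_i\log f_\pi(X_i)$. The following corollary is the optimal form of the
quadratic bound on its number of atoms in \cite{PW}.

\begin{cor}\label{cor:npmle}
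If $X_1,\dots,X_n\in[-a,a]$, then every NPMLE is supported on at most $\M(a)$
points. For every $a>0$ there is a finite sample in $[-a,a]$ whose NPMLE is
unique and has exactly $\M(a)$ atoms.
\end{cor}

\subsubsection*{Outline}

Section \ref{sec:construction} contains the construction of mixtures with $m$
modes near $\nu_m$. Mixtures with $m$ components are treated in Section
\ref{sec:few}, where Theorem \ref{thm:gaps} is proved. In Section
\ref{sec:many} we show that a mixture with more than $m$ components can be
perturbed so that its degenerate critical points split. Such a mixture cannot
be extremal, and this yields the remaining results in Section
\ref{sec:proofs}. Two standard lemmas are proved in Appendix \ref{app:lemmas},
and Appendix \ref{app:examples} contains two examples.

\medskip

The tools are classical. They are Rolle's theorem for exponential polynomials
\cite[Part V]{PS}, the description of the boundary of a moment cone from the
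Markov--Krein theory \cite[Chapter II]{KS}, and Stieltjes' electrostatic
equations for the Hermite zeros \cite[Section 6.7]{Sz}. Gauss--Hermite
quadrature has been used as a mixing measure before, for instance in \cite{WV}.
What is added here is the reduction to $m$ components, together with the
inequalities \eqref{force} and \eqref{pair}, which turn a count of critical
points into a comparison with the equilibrium of a logarithmic gas.

\section{Construction of the extremal mixtures}\label{sec:construction}

\subsection{Counting zeros}

Multiplying $\nu$ by a positive constant does not move the critical points, so
we use the notation \eqref{mixture} for finite positive measures as well. The
function $f_\nu$ is entire, and
\begin{equation}\label{deriv}
  f_\nu^{(k)}(x)=\int\He_k(y-x)\,\varphi(y-x)\,d\nu(y),\qquad k\ge0.
\end{equation}
Since $\He_1(y)=y$, the real zeros of $f_\nu'$ lie in the convex hull of
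$\supp\nu$ when $\nu\ne0$. In particular $N(\nu)$ is finite. We write $D=d/dx$,
and regard the zero function as having infinitely many zeros.

\begin{lem}\label{lem:rolle}
\begin{enumerate}
\item[(a)] Let $g$ be real analytic on $\R$, with at least $n$ zeros in an
interval $I$. If $Q$ is a real polynomial of degree $k$ with only real roots,
then $Q(D)g$ has at least $n-k$ zeros in $I$.
\item[(b)] Let $y_1,\dots,y_r$ be distinct real numbers, and let
$p_1,\dots,p_r$ be real polynomials, not all zero, with $\deg p_i<n_i$. Then
$\sum_ip_i(x)e^{y_ix}$ has at most $n_1+\dots+n_r-1$ real zeros.
\end{enumerate}
\end{lem}

The proof is recalled in Appendix \ref{app:lemmas}. If
$\nu=\sum_{j=1}^mw_j\delta_{y_j}$ with $w_j>0$, then
\begin{equation}\label{defH}
  H(x):=\frac{f_\nu'(x)}{\varphi(x)}=\sum_{j=1}^mc_j\,(y_j-x)\,e^{y_jx},
  \qquad c_j=w_je^{-y_j^2/2}>0.
\end{equation}
Hence Lemma \ref{lem:rolle}(b) gives
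\begin{equation}\label{fewzeros}
  N(\nu)\le2m-1\qquad\text{if $\nu$ has $m$ components.}
\end{equation}

\subsection{A flat maximum and its perturbations}

For $w,y\in\R^m$ put $F_{w,y}(x)=\sum_jw_j\varphi(x-y_j)$, and let
$w_j^*=\lambda_j/\varphi(z_j)$. Then $F_{w^*,z}$ is a positive multiple of
$f_{\nu_m}$. By \eqref{deriv} and \eqref{gauss},
\begin{equation}\label{flat}
  F_{w^*,z}^{(k)}(0)=\sum_{j=1}^m\lambda_j\He_k(z_j)=
  \begin{cases}1,&k=0,\\ 0,&1\le k\le2m-1.\end{cases}
\end{equation}
So $f_{\nu_m}'$ vanishes to order at least $2m-1$ at the origin. By
\eqref{fewzeros} the order is exactly $2m-1$ and there is no other real zero.
This is the last assertion of Theorem \ref{thm:critical}.

\begin{prop}\label{prop:construction}
Let $m\ge1$ and $\varepsilon>0$. There exist weights $w_j>0$, means
$y_1<\dots<y_m$ with $|y_j-z_j|<\varepsilon$, and points $t_1<\dots<t_m$ in
$(-\varepsilon,\varepsilon)$, such that $F_{w,y}\le1$ on $\R$, with equality
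exactly at $t_1,\dots,t_m$.
\end{prop}

\begin{proof}
For $t\in\R^m$, let $\Phi(w,y,t)\in\R^{2m}$ be the vector of divided
differences of $F_{w,y}-1$ on the $2m$ initial segments of the list
$t_1,t_1,t_2,t_2,\dots,t_m,t_m$. The map $\Phi$ is smooth in all its variables.
At $t=0$ its entries are the first $2m$ Taylor coefficients of $F_{w,y}-1$ at
the origin, so $\Phi(w^*,z,0)=0$ by \eqref{flat}.

The derivative of $\Phi$ in $(w,y)$ at this point sends $(\dot w,\dot y)$ to
the first $2m$ Taylor coefficients of
\[
  \sum_{j=1}^m\big(\dot w_j+w_j^*\dot y_j(x-z_j)\big)\varphi(x-z_j).
\]
If $(\dot w,\dot y)\ne0$, then after division by $\varphi(x)$ this function has
at most $2m-1$ real zeros by Lemma \ref{lem:rolle}(b). The derivative is
therefore invertible. By the implicit function theorem, for every small $t$
there is a solution $(w,y)$ of $\Phi(w,y,t)=0$, and it tends to $(w^*,z)$ as
$t\to0$.

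Take $t$ small with $t_1<\dots<t_m$. Then $F_{w,y}-1$ vanishes at least twice
at each $t_i$. By \eqref{fewzeros} and Rolle's theorem it has at most $2m$ real
zeros. So the $t_i$ are its only real zeros, and each is double. Consequently
$F_{w,y}-1$ does not change sign. It is nonpositive because it tends to $-1$ at
infinity.
\end{proof}

\section{Analysis of mixtures with $m$ components}\label{sec:few}

In this section $m\ge2$, and $\nu=\sum_{j=1}^mw_j\delta_{y_j}$ with
$y_1<\dots<y_m$ and $w_j>0$. We compare the $y_j$ with the $z_j$. Evaluating
the differential equation $\He_m''-x\He_m'+m\He_m=0$ at $z_j$ gives Stieltjes'
equations
\begin{equation}\label{stieltjes}
  z_j=2\sum_{l\ne j}\frac1{z_j-z_l},\qquad j=1,\dots,m.
\end{equation}
For an increasing vector $y$ and $1\le j\le m-1$, define
\begin{equation}\label{defE}
  E_j(y)=2\sum_{l\ne j,j+1}\frac{(y_{j+1}-y_j)^2}{(y_j-y_l)(y_{j+1}-y_l)}.
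\end{equation}
Every term of this sum is positive. Subtracting two consecutive equations in
\eqref{stieltjes}, and multiplying by $z_{j+1}-z_j$, we get
\begin{equation}\label{stieltjes2}
  (z_{j+1}-z_j)^2+E_j(z)=4.
\end{equation}

\subsection{Inequalities of Stieltjes type}

We eliminate all but one or two terms of \eqref{defH} by means of the identity
\begin{equation}\label{QD}
  Q(D)\big[(y-x)e^{yx}\big]=\big((y-x)Q(y)-Q'(y)\big)e^{yx},
\end{equation}
which holds for every polynomial $Q$. The right-hand side vanishes if $y$ is a
double root of $Q$.

\begin{prop}\label{prop:stieltjes}
Suppose that $N(\nu)\ge2m-1$.
\begin{enumerate}
\item[(a)] If $f_\nu'$ has $2m-1$ zeros in $[0,\infty)$, then
\begin{equation}\label{force}
  y_j\ge2\sum_{l\ne j}\frac1{y_j-y_l},\qquad j=1,\dots,m.
\end{equation}
\item[(b)] For $j=1,\dots,m-1$,
\begin{equation}\label{pair}
  (y_{j+1}-y_j)^2+E_j(y)\ge4.
\end{equation}
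If equality holds, then the ratio $w_j/w_{j+1}$ is determined by
$y_1,\dots,y_m$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $Q(y)=\prod_{l\ne j}(y-y_l)^2$, of degree $2m-2$. By \eqref{QD},
\[
  Q(D)H(x)=c_jQ(y_j)\Big(y_j-2\sum_{l\ne j}\frac1{y_j-y_l}-x\Big)e^{y_jx}.
\]
By Lemma \ref{lem:rolle}(a) this function has a zero in $[0,\infty)$, which is
\eqref{force}.

(b) Now let $Q(y)=\prod_{l\ne j,j+1}(y-y_l)^2$, of degree $2m-4$, and put
$d=y_{j+1}-y_j$. By \eqref{QD},
\begin{equation}\label{defK}
  K(x):=e^{-y_jx}Q(D)H(x)=A(p-x)+B(q-x)e^{dx},
\end{equation}
where $A=c_jQ(y_j)>0$, $B=c_{j+1}Q(y_{j+1})>0$, and
\[
  p=y_j-2\sum_{l\ne j,j+1}\frac1{y_j-y_l},\qquad
  q=y_{j+1}-2\sum_{l\ne j,j+1}\frac1{y_{j+1}-y_l}.
\]
Note that $d(q-p)=d^2+E_j(y)$. By Lemma \ref{lem:rolle}(a), $K$ has at least
three real zeros. This excludes $p=q$, in which case $K$ has a single simple
zero. Every real zero of $K$ then lies in the open interval on which
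$(x-p)(q-x)>0$. On that interval,
\[
  K(x)=B(q-x)e^{dx}\big(1-e^{\ell(x)}\big),\qquad
  \ell(x)=\log\frac{x-p}{q-x}-dx+\log\frac AB .
\]
So $\ell$ has at least three zeros, and its derivative
\[
  \ell'(x)=\frac{q-p}{(x-p)(q-x)}-d
\]
vanishes at some point $x$. At that point
\[
  0<d(x-p)(q-x)=q-p,\qquad d(x-p)(q-x)\le\tfrac14d(q-p)^2 .
\]
Hence $d(q-p)\ge4$, which is \eqref{pair}.

If $d(q-p)=4$, then $\ell'$ is positive except at $(p+q)/2$. So $\ell$ vanishes
at one point only. This zero is multiple, and must therefore be $(p+q)/2$. It
follows that $A/B=e^{d(p+q)/2}$, which determines $w_j/w_{j+1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gaps}}

Let
\[
  \theta=\min_{1\le i\le m-1}\frac{y_{i+1}-y_i}{z_{i+1}-z_i}>0,
\]
and let $j$ be an index at which the minimum is attained. Adding gaps, we have
\begin{equation}\label{distances}
  |y_i-y_l|\ge\theta|z_i-z_l|\qquad\text{for all }i,l,
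\end{equation}
with equality for $\{i,l\}=\{j,j+1\}$. So each term of $E_j(y)$ is at most the
corresponding term of $E_j(z)$. By \eqref{pair} and \eqref{stieltjes2},
\begin{equation}\label{comparison}
  4\le(y_{j+1}-y_j)^2+E_j(y)\le\theta^2(z_{j+1}-z_j)^2+E_j(z)
  =4+(\theta^2-1)(z_{j+1}-z_j)^2 .
\end{equation}
Thus $\theta\ge1$, which is \eqref{gaps}.

Suppose that equality holds in \eqref{gaps} for some index. Then $\theta=1$,
and \eqref{comparison} forces each term of $E_j(y)$ to equal the corresponding
term of $E_j(z)$. In view of \eqref{distances}, this gives
$|y_j-y_l|=|z_j-z_l|$ for all $l$, so $y$ is a translate of $z$. Now equality
holds in \eqref{pair} for every index. By Proposition \ref{prop:stieltjes}(b),
at most one probability measure with these means has $N\ge2m-1$. The translate
of $\nu_m$ is such a measure, so it equals $\nu$. \qed

\subsection{The one-sided comparison}

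\begin{prop}\label{prop:onesided}
If $f_\nu'$ has $2m-1$ zeros in $[0,\infty)$, then $y_i\ge z_i$ for all $i$.
\end{prop}

\begin{proof}
Choose $j$ to minimize $y_j-z_j$. For $l\ne j$, the numbers $y_j-y_l$ and
$z_j-z_l$ have the same sign, and $y_j-y_l\le z_j-z_l$. Hence
$1/(y_j-y_l)\ge1/(z_j-z_l)$. Summing over $l$, and using \eqref{force} and
\eqref{stieltjes}, we obtain $y_j\ge z_j$. So the smallest of the differences
$y_i-z_i$ is nonnegative.
\end{proof}

\section{Analysis of mixtures with many components}\label{sec:many}

Throughout this section, $I$ is either $\R$ or $[0,\infty)$. We write
$N_I(\nu)$ for the number of zeros of $f_\nu'$ in $I$. We write $S_I(\nu)$ for
the number of interior points of $I$ at which $f_\nu'$ changes sign. Thus
$S_I\le N_I$. Under weak convergence the two counts behave in opposite ways.

\begin{lem}\label{lem:limits}
Let $\nu^{(k)}$ be probability measures on a fixed compact interval, converging
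weakly to $\nu$. Then for all large $k$,
\[
  S_I(\nu)\le S_I(\nu^{(k)})\qquad\text{and}\qquad N_I(\nu^{(k)})\le N_I(\nu).
\]
\end{lem}

The proof is in Appendix \ref{app:lemmas}. The second inequality will produce
an extremal measure. The first will allow us to shrink the support of any
measure with enough sign changes. Our task is therefore to convert multiple
zeros into sign changes without enlarging the interval that carries the
measure.

\subsection{Prescribing derivatives}

Let $J$ be a compact interval of positive length, and let $\nu$ be a positive
measure on $J$. Its \emph{index} $\ind_J\nu$ is the number of points of
$\supp\nu$, where interior points of $J$ count twice and endpoints count once.
The index may be infinite. Observe that
\begin{equation}\label{index}
  \ind_J\nu\ge2m\qquad\text{if $\supp\nu$ has more than $m$ points.}
\end{equation}

\begin{lem}\label{lem:cone}
Let $x_1,\dots,x_r$ be distinct real numbers, and let $n_1,\dots,n_r$ be
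positive integers with $n:=\sum_in_i\le\ind_J\nu$. For a finite positive
measure $\mu$ on $J$, put
\[
  v(\mu)=\big(f_\mu^{(k)}(x_i)\big)_{1\le i\le r,\ 0\le k<n_i}\in\R^n .
\]
Then $v(\nu)$ is an interior point of the convex cone formed by all the vectors
$v(\mu)$.
\end{lem}

\begin{proof}
If not, there is a nonzero linear functional $L$ on $\R^n$ with
$L(v(\mu))\ge L(v(\nu))$ for all $\mu$. Taking $\mu=\nu/2$ and $\mu=2\nu$, we
see that $L(v(\nu))=0$. So the function $\Psi(y)=L(v(\delta_y))$ is nonnegative
on $J$ and satisfies $\int\Psi\,d\nu=0$. It therefore vanishes on $\supp\nu$,
and to order at least two at those points of $\supp\nu$ which are interior to
$J$. This gives at least $n$ zeros.

On the other hand, by \eqref{deriv} there are numbers $b_{ik}$, not all zero,
such that
\[
  \Psi(y)=\sum_{i=1}^r\sum_{k<n_i}b_{ik}\He_k(y-x_i)\varphi(y-x_i)
  =\varphi(y)\sum_{i=1}^rp_i(y)e^{x_iy}.
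\]
Here $\deg p_i<n_i$, and the $p_i$ are not all zero. By Lemma
\ref{lem:rolle}(b), $\Psi$ has at most $n-1$ real zeros, a contradiction.
\end{proof}

\subsection{Splitting the critical points}

To prescribe a zero of multiplicity $s$ of $f_\mu'$ by Lemma \ref{lem:cone}
would take $s+1$ conditions, since the value of $f_\mu$ is prescribed too. This
is more than we can afford. The point of the next proof is that $s$ conditions
suffice to split such a zero.

\begin{prop}\label{prop:splitting}
Let $\nu$ be a probability measure on $J$ whose support has more than $m$
points, and suppose that $N_I(\nu)\ge2m-1$. Then there is a probability measure
$\tilde\nu$ on $J$ with $S_I(\tilde\nu)\ge2m-1$.
\end{prop}

\begin{proof}
Assume that $S_I(\nu)<2m-1$. We construct a positive measure $\nu'$ on $J$ with
\begin{equation}\label{step}
  \supp\nu'\supset\supp\nu,\qquad N_I(\nu')\ge2m-1,\qquad S_I(\nu')>S_I(\nu).
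\end{equation}
The proposition follows by normalizing $\nu'$ and repeating this step finitely
many times.

\medskip\noindent\emph{Choice of the conditions.}
Let $x_i$ be the distinct zeros of $f_\nu'$ in $I$, and write
\[
  f_\nu'(x)\sim\gamma_i(x-x_i)^{r_i}\quad\text{as }x\to x_i,\qquad\gamma_i\ne0 .
\]
Put $e_i=2$ if $x_i$ is interior to $I$, and $e_i=1$ if $x_i$ is the endpoint
of $I$. Among all integers $s_i$ with
\[
  0\le s_i\le r_i,\qquad s_i\equiv r_i\pmod{e_i},\qquad\sum_is_i\ge2m-1,
\]
choose a family with the smallest sum. Such families exist, since $s_i=r_i$ is
one. Call $i$ \emph{active} if $s_i\ge e_i$. There is an active index, because
otherwise $\sum_is_i=S_I(\nu)<2m-1$. By minimality,
\begin{equation}\label{minimal}
  \sum_ls_l\le2m-2+e_i\qquad\text{for every active }i.
\end{equation}
For active $i$ let $n_i=s_i-e_i+2$. This is $s_i$ at an interior zero and
$s_i+1$ at the endpoint. If the endpoint is an active zero, then
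$\sum_ls_l\le2m-1$ by \eqref{minimal}. Otherwise $\sum_ls_l\le2m$. In both
cases, by \eqref{index},
\[
  \sum_{i\text{ active}}n_i\le2m\le\ind_J\nu .
\]
We apply Lemma \ref{lem:cone} at the active zeros. It gives a number $\eta>0$
and a finite positive measure $\mu$ on $J$ such that $u=f_\mu-f_\nu$ satisfies,
for every active $i$,
\begin{equation}\label{jets}
  u^{(k)}(x_i)=0\quad(0\le k\le s_i-e_i),\qquad
  u^{(s_i-e_i+1)}(x_i)=-\eta\sgn\gamma_i .
\end{equation}

\medskip\noindent\emph{The perturbation.}
Fix $\delta>0$ so small that the intervals $[x_i-\delta,x_i+\delta]$ are
disjoint, contain no zero of $f_\nu'$ other than $x_i$, and lie in the interior
of $I$ when $e_i=2$. Let $\nu'=(1-\varepsilon)\nu+\varepsilon\mu$, so that
\[
  f_{\nu'}'=f_\nu'+\varepsilon u' .
\]
We take $\varepsilon\in(0,1)$ so small that $f_{\nu'}'$ and $f_\nu'$ have the
same sign at all the points $x_i\pm\delta$.

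Let $i$ be active. By \eqref{jets}, and since $r_i>s_i-e_i$, the function
\[
  g_i(x)=\frac{f_{\nu'}'(x)}{(x-x_i)^{s_i-e_i}}
\]
is analytic and has the sign of $-\gamma_i$ at $x_i$. At $x_i+\delta$ it has
the sign of $\gamma_i$. If $e_i=2$, it also has the sign of $\gamma_i$ at
$x_i-\delta$, because $r_i-s_i$ is even. So $f_{\nu'}'$ vanishes to order
exactly $s_i-e_i$ at $x_i$, and it changes sign at $e_i$ or more other points
of $(x_i-\delta,x_i+\delta)$ that are interior to $I$. This accounts for at
least $s_i$ zeros in $I$. If $x_i$ was counted in $S_I(\nu)$, then $s_i-2$ is
odd, so $x_i$ is also counted in $S_I(\nu')$.

Let $i$ be inactive. If $s_i=0$, then $x_i$ was not counted in $S_I(\nu)$. If
$s_i=1$, then $x_i$ is an interior sign change of $f_\nu'$, and $f_{\nu'}'$
changes sign in $(x_i-\delta,x_i+\delta)$.

Adding these contributions gives $N_I(\nu')\ge\sum_is_i\ge2m-1$ and
\[
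  S_I(\nu')\ge S_I(\nu)+\sum_{i\text{ active}}e_i>S_I(\nu).
\]
Since $\nu'\ge(1-\varepsilon)\nu$, all of \eqref{step} holds.
\end{proof}

We will use the proposition in the following form.

\begin{prop}\label{prop:shrink}
Under the hypotheses of Proposition \ref{prop:splitting}, there are
$\theta\in(0,1)$ and a probability measure $\hat\nu$ on
$\theta J=\{\theta y:y\in J\}$ with $N_I(\hat\nu)\ge2m-1$.
\end{prop}

\begin{proof}
Let $\hat\nu$ be the image of $\tilde\nu$ under $y\mapsto\theta y$. It tends
weakly to $\tilde\nu$ as $\theta\to1$. By Lemma \ref{lem:limits},
$N_I(\hat\nu)\ge S_I(\hat\nu)\ge S_I(\tilde\nu)\ge2m-1$ when $\theta$ is close
to $1$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:critical}}

Let $a^*$ be the infimum of those $a\ge0$ for which some probability measure on
$[-a,a]$ has $N\ge2m-1$. The measure $\nu_m$ shows that $a^*\le h_m$. By weak
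compactness and Lemma \ref{lem:limits}, the infimum is attained. Moreover
$a^*>0$, because $N(\delta_0)=1$ and $m\ge2$.

Let $\nu$ be any probability measure on $[-a^*,a^*]$ with $N(\nu)\ge2m-1$. Its
support has at most $m$ points, since otherwise Proposition \ref{prop:shrink}
with $I=\R$ would contradict the definition of $a^*$. By \eqref{fewzeros} it
has at least $m$ points. So Theorem \ref{thm:gaps} applies, and gives
\[
  2h_m\ge2a^*\ge y_m-y_1\ge z_m-z_1=2h_m .
\]
Hence $a^*=h_m$, equality holds in \eqref{gaps}, and $\nu=\nu_m$. As $N$ is
invariant under translations, this proves both the bound on the diameter and
the statement on equality. The assertion about $f_{\nu_m}'$ was proved after
\eqref{flat}. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Let $m$ be the right-hand side of \eqref{exact}, so that $h_m<a\le h_{m+1}$.
Proposition \ref{prop:construction} with $\varepsilon=a-h_m$ gives, after
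normalization, a mixture with $m$ means in $(-a,a)$ and $m$ global maxima. Thus
$\M(a)\ge m$.

Suppose that $\supp\nu\subset[-a,a]$ and that $f_\nu$ has at least $m+1$ modes.
There is a local minimum between any two consecutive modes, so
$N(\nu)\ge2m+1$. The diameter of $\supp\nu$ is at most $2h_{m+1}$. By Theorem
\ref{thm:critical}, $\nu$ is a translate of $\nu_{m+1}$. But then $f_\nu$ has a
single critical point, a contradiction. This proves \eqref{exact}.

In our normalization, the classical asymptotic formula for the largest Hermite
zero \cite[Section 6.32]{Sz} reads
\[
  h_m=2\sqrt m-(\kappa+o(1))\,m^{-1/6},\qquad m\to\infty .
\]
Together with $h_m<a\le h_{m+1}$, it gives $a^2/4=m-(\kappa+o(1))m^{1/3}$.
Solving for $m$ yields \eqref{asymp}. \qed

\subsection{Proof of Theorem \ref{thm:location}}

For $m=1$ the inequality holds because $f_\nu'<0$ on $(b,\infty)$. Let $m\ge2$
and $I=[0,\infty)$. We first show that, for compactly supported $\nu$,
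\begin{equation}\label{onesided}
  N_I(\nu)\ge2m-1\quad\Longrightarrow\quad\max\supp\nu\ge h_m .
\end{equation}
Fix $\alpha<0$ with $\supp\nu\subset[\alpha,\infty)$. Let $b^*$ be the infimum
of those $\beta\ge\alpha$ for which some probability measure on
$[\alpha,\beta]$ has $N_I\ge2m-1$. By Lemma \ref{lem:limits} it is attained, by
a measure $\nu^*$ say. If $\mu\ne\delta_0$ is a probability measure on
$[\alpha,0]$, then $f_\mu'<0$ on $I$ by \eqref{deriv}. Also $N_I(\delta_0)=1$.
Therefore $b^*>0$.

For $\theta\in(0,1)$ we have $\theta[\alpha,b^*]\subset[\alpha,\theta b^*]$ and
$\theta b^*<b^*$. So by Proposition \ref{prop:shrink} the support of $\nu^*$
has at most $m$ points, and by \eqref{fewzeros} it has exactly $m$. Proposition
\ref{prop:onesided} gives $b^*\ge z_m=h_m$. Since $\max\supp\nu\ge b^*$, this
proves \eqref{onesided}.

Now let $\nu$ be as in the theorem, and let $\varepsilon>0$. The function
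$f_\nu$ is real analytic and not constant, so $f_\nu'$ changes sign at least
$2m-1$ times in $(x_0-\varepsilon,\infty)$. This can be read off from the signs
of $f_\nu'$ at $2m$ points. By dominated convergence, it remains true when
$\nu$ is replaced by its restriction to $[-R,b]$ with $R$ large. Applying
\eqref{onesided} to a translate of this restriction, we get
$b-(x_0-\varepsilon)\ge h_m$. Letting $\varepsilon\to0$ gives \eqref{location}.

Finally, the mixture of Proposition \ref{prop:construction} has $m$ modes in
$[-\varepsilon,\infty)$, and its means are at most $h_m+\varepsilon$. So the
constant cannot be increased. \qed

\subsection{Proof of Corollary \ref{cor:npmle}}

The first part uses the usual optimality condition \cite{Lin}, as in \cite{PW}.
Let $\pi$ be an NPMLE, and put
\[
  G(t)=\frac1n\sum_{i=1}^n\frac{\varphi(t-X_i)}{f_\pi(X_i)} .
\]
Differentiating the log-likelihood of $(1-s)\pi+s\delta_t$ at $s=0$ gives
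$G(t)\le1$ for every $t$. Since $\int G\,d\pi=1$, the measure $\pi$ is
supported on the set of global maxima of $G$. But $G$ is a positive multiple of
a mixture with means in $[-a,a]$, so this set has at most $\M(a)$ points.

For the second part let $m=\M(a)$. Take $w$, $y$ and $t$ from Proposition
\ref{prop:construction} with $\varepsilon=a-h_m$, and write $F=F_{w,y}$. For a
probability vector $q\in\R^m$ with positive entries, put
\[
  \pi_q=\sum_{i=1}^mq_i\delta_{t_i},\qquad p_j=w_jf_{\pi_q}(y_j)>0 .
\]
Then $\sum_jp_j=\sum_iq_iF(t_i)=1$. The matrix $(\varphi(y_j-t_i))_{i,j}$ is
invertible by Lemma \ref{lem:rolle}(b). So the vectors $p$ obtained in this way
form a relatively open subset of the probability simplex, and we can choose $q$
so that all $p_j$ are rational. Let $n$ be a common denominator, and let the
sample consist of $np_j$ copies of $y_j$ for $j=1,\dots,m$.

For every probability measure $\pi$, Jensen's inequality gives
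\[
  \sum_{j=1}^mp_j\log\frac{f_\pi(y_j)}{f_{\pi_q}(y_j)}
  \le\log\sum_{j=1}^mw_jf_\pi(y_j)=\log\int F\,d\pi\le0 .
\]
So $\pi_q$ is an NPMLE. If equality holds throughout, then $\pi$ is supported
on $\{t_1,\dots,t_m\}$, and $f_\pi(y_j)=f_{\pi_q}(y_j)$ for all $j$. By
invertibility of the same matrix, $\pi=\pi_q$. \qed

\appendix

\section{Proofs of two standard lemmas}\label{app:lemmas}

\subsection{Proof of Lemma \ref{lem:rolle}}

For real $y$ we have $(D-y)g=e^{yx}(e^{-yx}g)'$. By Rolle's theorem with
multiplicities, the operator $D-y$ lowers the number of zeros in an interval by
at most one. Factoring $Q$ gives (a).

For (b), choose $i$ with $p_i\ne0$, and let $k=\deg p_i$. The operator
$(D-y_i)^k\prod_{l\ne i}(D-y_l)^{n_l}$ has order at most $\sum_ln_l-1$. It maps
the given function to a nonzero multiple of $e^{y_ix}$, which has no zeros. Now
apply (a). \qed

\subsection{Proof of Lemma \ref{lem:limits}}

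The entire functions $f_{\nu^{(k)}}'$ converge to $f_\nu'$ locally uniformly in
the complex plane. Each sign change of $f_\nu'$ in the interior of $I$ is
witnessed by two nearby points of $I$ at which $f_\nu'$ has strictly opposite
signs. These signs persist for large $k$, which gives the first inequality.

All real zeros of the functions involved lie in the fixed compact interval.
Surround the zeros of $f_\nu'$ in $I$ by small disjoint disks whose closures
contain no other complex zero of $f_\nu'$. Since $I$ is closed, for large $k$
every zero of $f_{\nu^{(k)}}'$ in $I$ lies in one of these disks. By Hurwitz's
theorem, the disks contain exactly $N_I(\nu)$ complex zeros of
$f_{\nu^{(k)}}'$ for large $k$. This gives the second inequality. \qed

\section{Two explicit examples}\label{app:examples}

\subsubsection*{Three symmetric components}

The threshold $h_3=\sqrt3$ can be seen by hand in the symmetric case. Let
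$\nu=w\delta_0+\frac{1-w}2(\delta_{-a}+\delta_a)$ with $0<w<1$. By
\eqref{defH}, the nonzero critical points of $f_\nu$ are the nonzero solutions
of
\begin{equation}\label{three}
  \frac{w\,e^{a^2/2}}{1-w}=\frac{a\sinh ax}{x}-\cosh ax
  =\sum_{k=0}^\infty\frac{a^2-2k-1}{(2k+1)!}\,(ax)^{2k}.
\end{equation}
If $a^2\le3$, the right-hand side is strictly decreasing for $x>0$, so there
are at most two modes. If $a^2>3$, it first increases from the value $a^2-1$,
and then tends to $-\infty$. Choosing $w$ so that the left-hand side is
slightly larger than $a^2-1$ gives three modes. The measure $\nu_3$ is the case
where $a^2=3$ and the left-hand side of \eqref{three} equals $2$.

\subsubsection*{Regular polygons in the plane}

Symmetric configurations of means were used in \cite{CW} to show that the plane
behaves differently from the line. Let $n\ge3$, and let $f$ be the equally
weighted mixture of standard Gaussian densities on $\R^2$ whose means are the
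vertices of a regular $n$-gon with center $0$ and circumradius $r>\sqrt2$. The
gradient of $f$ vanishes at the origin, and its Hessian there is
$(r^2/2-1)f(0)$ times the identity. So the origin is a strict local minimum.
The global maximum of $f$ is therefore attained away from the origin, and by
symmetry at $n$ or more points. Since $n$ is arbitrary, the number of modes is
unbounded for fixed $r$. Multiplying $f$ by a standard Gaussian density in the
remaining variables gives the same conclusion in every higher dimension.

\end{document}
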